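\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{mthm}{Theorem}
\newtheorem{mcor}[mthm]{Corollary}
\newtheorem*{conj}{Conjecture}
\newtheorem*{question}{Question}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem*{rmk}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ch}{\operatorname{Ch}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\mk}{\medskip}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\begin{document}

\title{Exceptional buildings and weakly modular graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}
\begin{minipage}{0.8\textwidth}
\textsc{Abstract.} Haettel and Huang proved that Euclidean buildings of type $\widetilde A_n$ are weakly modular, and conjectured that every building can be equivariantly thickened to a weakly modular graph. We disprove this conjecture, and we determine which Euclidean types are weakly modular up to equivariant quasi-isometry: a thick or thin Euclidean building is equivariantly quasi-isometric to a weakly modular graph if and only if it has no factor of type $\widetilde E_6$, $\widetilde E_7$ or $\widetilde E_8$. In type $\widetilde F_4$, such a graph is given by the special vertices. The obstruction applies to all Coxeter groups, and to all Weyl-transitive buildings, whose diagram contains $\widetilde E_6$, $\widetilde E_7$ or $\widetilde E_8$. In particular, a finite extension of $\Z^6$ need not act geometrically on a weakly modular graph.
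\end{minipage}
\end{center}

\let\thefootnote\relax\footnotetext{{\bf Keywords}: Buildings, Coxeter groups, weakly modular graphs, asymptotic cones, exceptional root systems. {\bf AMS codes}: 20E42, 20F55, 20F65, 05C12}

\mk

Weakly modular graphs are defined by two conditions on distances, the triangle condition and the quadrangle condition. They include median, bridged and Helly graphs, and so form one of the broadest settings for combinatorial non-positive curvature, see \cite{CCHO20}. Since buildings are CAT(0), it is natural to ask whether this setting is broad enough to contain them all.

For the smaller classes, the answer is negative already in type $\widetilde A_n$. Hoda \cite{Hod20} showed that the point group of a crystallographic Helly group preserves a cube, which excludes the Coxeter group of type $\widetilde A_2$. Haettel \cite{Hae21} found a similar obstruction for special linear groups over local fields. Weak modularity is more flexible. Munro \cite{Mun19} established it for Coxeter complexes of type $\widetilde A_n$ and for buildings of type $\widetilde A_3$. Haettel and Huang \cite{HH22} established it for the $1$-skeleton of every building of type $\widetilde A_n$, and proposed the following.

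\begin{conj}[\cite{HH22}]
Every building admits a weakly modular equivariant thickening.
\end{conj}

Here an equivariant thickening of $X$ is a graph which contains the $1$-skeleton of $X$, the inclusion being a quasi-isometry, and to which the action of $\Aut(X)$ extends. Many cases are collected in \cite[Theorem~5.5]{HH22}. The irreducible Euclidean types missing from that list are $\widetilde E_6$, $\widetilde E_7$, $\widetilde E_8$ and $\widetilde F_4$.

We will work with a less demanding notion. A \emph{weakly modular model} for the action of a group $G$ on a building $X$ is a weakly modular graph with an action of $G$ which is equivariantly quasi-isometric to $X$ (see Definition~\ref{def:model}). It need not contain $X$, and it need not be locally finite. Our main result is that even such a model may fail to exist.

\begin{mthm}[Theorem~\ref{thm:no_model}]\label{main:negative}
Let $X$ be a building whose Coxeter diagram has a full subdiagram of type $\widetilde E_6$, $\widetilde E_7$ or $\widetilde E_8$. Then no Weyl-transitive action on $X$ has a weakly modular model.
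\end{mthm}

So the conjecture is false. It fails for every thick or thin building of type $\widetilde E_6$, $\widetilde E_7$ or $\widetilde E_8$, and also for non-Euclidean buildings such as the split Kac--Moody buildings of type $E_{10}$. The fourth missing type behaves in the opposite way.

\begin{mthm}[Theorem~\ref{thm:F4}]\label{main:F4}
Let $X$ be any building of type $\widetilde F_4$ or $\widetilde D_4$. Join two special vertices of $X$ when they are at minimal distance. The resulting graph is weakly modular.
\end{mthm}

Together with the results of \cite{HH22}, this gives a classification.

\begin{mthm}[Theorem~\ref{thm:classification}]
Let $X$ be a thick or thin Euclidean building. The action of $\Aut(X)$ on $X$ has a weakly modular model if and only if $X$ has no factor of type $\widetilde E_6$, $\widetilde E_7$ or $\widetilde E_8$.
\end{mthm}

Following \cite{Mun19}, a group is called \emph{weakly modular} if it acts geometrically on a weakly modular graph.

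\begin{mcor}[Corollaries~\ref{cor:coxeter} and~\ref{cor:lattices}]
A Coxeter group with a parabolic subgroup of type $\widetilde E_6$, $\widetilde E_7$ or $\widetilde E_8$ is not weakly modular. All other affine Coxeter groups are weakly modular, and so are all uniform lattices in locally finite buildings of type $\widetilde F_4$.
\end{mcor}

The proof of Theorem~\ref{main:negative} begins as in \cite{Hod20} and \cite{Hae21}: we pass to an asymptotic cone, where a flat carries a norm invariant under the finite Weyl group. In the Helly case one may then use the theory of injective metric spaces, which is not available here. We use instead that distance functions in a weakly modular space have slopes $-1$, $0$ and $1$ along well-chosen geodesics. This forces the norm to be defined by roots and minuscule weights. No norm survives in type $E_8$, and the five which survive in types $E_6$ and $E_7$ are excluded by two explicit triangles.

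Note that the graph in Theorem~\ref{main:F4} omits the non-special vertices. In type $\widetilde F_4$ it yields a weakly modular thickening of the chamber graph, but we do not obtain a thickening of the $1$-skeleton. We also prove no converse to Theorem~\ref{main:negative} beyond the Euclidean case.

\begin{question}
Does the $1$-skeleton of a building of type $\widetilde F_4$ have a weakly modular equivariant thickening? Is every Coxeter group without parabolic subgroups of type $\widetilde E_6$, $\widetilde E_7$, $\widetilde E_8$ weakly modular?
\end{question}

\tableofcontents

\section{Preliminary}

\subsection{Weakly modular graphs and quasi-medians}

Graphs are connected and simplicial, and are identified with their vertex sets. A graph is \emph{weakly modular} if, whenever $d(x,y)=d(x,z)=n\geq 2$, the vertices $y$ and $z$ have a common neighbor at distance $n-1$ from $x$ in each of the following situations:
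\begin{enumerate}
\item (\emph{triangle condition}) $d(y,z)=1$;
\item (\emph{quadrangle condition}) $d(y,z)=2$, and $y$ and $z$ have a common neighbor at distance $n+1$ from $x$.
\end{enumerate}

In any metric space, we write $I(x,y)=\{m \mid d(x,m)+d(m,y)=d(x,y)\}$. Three vertices $x'_1,x'_2,x'_3$ of a graph form a \emph{metric triangle} if $I(x'_i,x'_j)\cap I(x'_i,x'_k)=\{x'_i\}$ whenever $\{i,j,k\}=\{1,2,3\}$. Any three vertices $x_1,x_2,x_3$ of any graph have a \emph{quasi-median}, i.e.\ a metric triangle such that $d(x_i,x_j)=d(x_i,x'_i)+d(x'_i,x'_j)+d(x'_j,x_j)$ for $i\neq j$.

\begin{thm}[\cite{Che89}, see also {\cite[Chapter~2]{CCHO20}}]\label{thm:chepoi}
If $x'_1,x'_2,x'_3$ is a metric triangle in a weakly modular graph, then all vertices of $I(x'_2,x'_3)$ are at the same distance from $x'_1$. In particular, metric triangles are equilateral.
\end{thm}

We need a form of this property which passes to limits.

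\begin{defi}\label{def:wm_space}
A metric space $M$ has \emph{Property (WM)} if, for all $x_1,x_2,x_3\in M$, there exist $x'_1,x'_2,x'_3\in M$ and $s\geq 0$ such that, writing $r_i=d(x_i,x'_i)$, we have:
\begin{enumerate}
\item[(a)] $d(x'_i,x'_j)=s$ and $d(x_i,x_j)=r_i+s+r_j$ for $i\neq j$;
\item[(b)] $d(x'_1,t)\leq d(x'_2,t)+d(t,x'_3)$ for all $t\in M$.
\end{enumerate}
\end{defi}

Note that (a) implies that $x'_i\in I(x_i,x_j)$ for $j\neq i$.

\begin{lem}\label{lem:cone_wm}
Weakly modular graphs and their asymptotic cones have Property (WM).
\end{lem}

\begin{proof}
In a weakly modular graph, a quasi-median satisfies (a) by Theorem~\ref{thm:chepoi}. Given $t$, let $t',y,z$ be a quasi-median of $t,x'_2,x'_3$, with side length $s'$. Then
$$d(x'_2,t)+d(t,x'_3)-s=2d(t,t')+s'\geq d(t,y).$$
As $y\in I(x'_2,x'_3)$, we have $d(x'_1,y)=s$, and (b) follows. Conditions (a) and (b) are preserved by rescaling and by ultralimits.
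\end{proof}

\subsection{Buildings and weakly modular models}

We refer to \cite{AB08} for buildings. Let $X$ be a building of type $(W,S)$, with $S$ finite. We denote by $\Ch(X)$ its set of chambers, by $\delta:\Ch(X)\times\Ch(X)\to W$ the Weyl distance, and by $\ell(c,c')$ the gallery distance, which is the length of $\delta(c,c')$. A type-preserving action on $X$ is \emph{Weyl-transitive} if it is transitive on each fiber of $\delta$. The action of $W$ on its Coxeter complex, which is the thin building of type $(W,S)$, is an example.

\begin{defi}\label{def:model}
Let $G$ be a group acting on $X$ by automorphisms. A \emph{weakly modular model} for this action is a weakly modular graph $\Gamma$ with an action of $G$ by automorphisms, together with a quasi-isometry $f:\Ch(X)\to\Gamma$ such that $d_\Gamma(f(gc),gf(c))$ is bounded independently of $g\in G$ and $c\in\Ch(X)$.
\end{defi}

By the $1$-skeleton of $X$ we mean that of its usual realization if $X$ is Euclidean, and that of its Davis realization in general. Sending each chamber to one of its vertices, we see that a weakly modular equivariant thickening is a weakly modular model for the action of any subgroup of $\Aut(X)$.

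If $\mathcal R$ is a residue of type $J\subset S$, the projection $\pi:\Ch(X)\to\mathcal R$ does not increase gallery distances. For every chamber $c$ and every $a\in\mathcal R$ we have $\delta(a,c)=\delta(a,\pi c)\,\delta(\pi c,c)$, and $\delta(\pi c,c)$ is the shortest element of the coset $W_J\,\delta(\pi c,c)$, see \cite[Section~5.3]{AB08}.

Let $J^\perp$ denote the set of elements of $S\setminus J$ which commute with all of $J$. We will use two facts on parabolic subgroups, see \cite{Deo82} and \cite[Sections~2.1 and~3.1]{Kra09}. First, the intersection of $W_J$ with a parabolic subgroup of $W$ is a parabolic subgroup of $W_J$. Second, if $W_J$ is irreducible and infinite, then its normalizer is $W_{J\cup J^\perp}=W_J\times W_{J^\perp}$.

\subsection{Euclidean buildings and vector distances}\label{subsec:vector}

Let $W_0$ be a finite Weyl group acting on a Euclidean space $V$, with inner product $(\cdot,\cdot)$ and Euclidean norm $|\cdot|$. Let $V^+$ be the closed cone of dominant vectors, and let $v^+$ be the dominant vector in the orbit $W_0v$. For $a,b\in V^+$, we write $a\preccurlyeq b$ if $a$ is in the convex hull of $W_0b$. Equivalently, $(\varpi,a)\leq(\varpi,b)$ for all $\varpi\in V^+$.

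\begin{defi}\label{def:vector}
A \emph{vector distance} on a set $R\supset V$ is a map $\sigma:R\times R\to V^+$ such that:
\begin{enumerate}
\item[(V1)] $|\sigma|$ is a CAT(0) metric on $R$, and $\sigma(u,v)=(v-u)^+$ for $u,v\in V$;
\item[(V2)] $\sigma(x,z)\preccurlyeq\sigma(x,y)+\sigma(y,z)$ for all $x,y,z\in R$;
\item[(V3)] there is a retraction $\tau:R\to V$ with $\sigma(\tau x,\tau y)\preccurlyeq\sigma(x,y)$ for all $x,y\in R$.
\end{enumerate}
\end{defi}

A Euclidean building with apartment $V$ has a well-known vector distance (see for instance \cite{KLM09}), namely $\sigma(x,y)=(y-x)^+$ computed in an apartment containing $x$ and $y$. Let us recall why. The retraction onto an apartment, centered at one of its chambers, sends a segment to a broken line, and changes the direction of each piece by an element of $W_0$. This gives (V3). Retracting onto an apartment which contains $x$ and $z$ reduces (V2) to the inequality $(u+v)^+\preccurlyeq u^++v^+$. The three properties pass to the asymptotic cones of the building based at $0\in V$.

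By (V2), a $W_0$-invariant norm $\|\cdot\|$ on $V$ defines a metric $d=\|\sigma\|$ on the building. If $q$ is the midpoint of the CAT(0) segment $[y,z]$, then for any $x$ we have
\begin{equation}\label{eq:convex}
2d(x,q)\leq d(x,y)+d(x,z).
\end{equation}
Indeed, retract onto an apartment containing $[y,z]$, from a chamber containing $q$. This preserves the left-hand side and does not increase the right-hand side.

\section{The graph of special vertices in type $\widetilde F_4$ is weakly modular}

In $\R^4$, consider the set of $24$ unit vectors and the lattice
$$\Psi=\{\pm e_i\}\cup\{\tfrac12(\pm1,\pm1,\pm1,\pm1)\},\qquad \Lambda=\{v\in\Z^4\mid v_1+v_2+v_3+v_4\in2\Z\}.$$
The hyperplanes $(\phi,v)\in\Z$, for $\phi\in\Psi$, define the Coxeter complex of type $\widetilde D_4$. Adding the hyperplanes $v_i\pm v_j\in\Z$, for $i\neq j$, we obtain the Coxeter complex of type $\widetilde F_4$. For both complexes, the set of special vertices is $\Lambda$ and the full automorphism group is $\Lambda\rtimes W(F_4)$. The group $W(F_4)$ acts transitively on $\Psi$, so it preserves the norm
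$$\|v\|=\max_{\phi\in\Psi}(\phi,v)=\max\left(|v|_\infty,\tfrac12|v|_1\right).$$
We have $\|v\|\leq|v|$. This norm takes integer values on $\Lambda$, and takes the value $1$ exactly on the shortest nonzero vectors $\pm e_i\pm e_j$ of $\Lambda$.

\mk

Let $X$ be a building of type $\widetilde F_4$ or $\widetilde D_4$. We denote by $|xy|$ its CAT(0) metric, and by $d$ the metric defined by $\|\cdot\|$. Let $Y$ be the graph whose vertices are the special vertices of $X$, with an edge between $x$ and $y$ if $d(x,y)=1$, or equivalently if $|xy|=\sqrt2$.

\begin{thm}\label{thm:F4}
The graph $Y$ is weakly modular, and it is a weakly modular model for the action of $\Aut(X)$ on $X$.
\end{thm}

The group $\Aut(X)$ acts on $Y$, and every chamber has a special vertex. So the theorem follows from Lemmas~\ref{lem:distance}, \ref{lem:triangle} and~\ref{lem:quadrangle} below.

We write vectors of $\R^4$ as $v=(v_1,v')$ with $v'\in\R^3$, and we set
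$$C=\{v\mid |v'|_1\leq v_1\}=\{v\mid \|v\|=v_1\}.$$
Since $W(F_4)$ is transitive on $\Psi$, any apartment containing a special vertex $x$ and a point $q$ has coordinates in which $x=0$ and $q\in C$.

\begin{lem}\label{lem:distance}
The graph $Y$ is connected, and its path metric is $d$.
\end{lem}

\begin{proof}
It suffices to show that if $d(x,y)=k\geq1$, then $y$ has a neighbor $u$ with $d(x,u)=k-1$. Choose coordinates with $x=0$ and $y=(k,y')\in C$. If $y'\neq0$, let $u'$ be obtained from $y'$ by moving a nonzero coordinate one step towards $0$. If $y'=0$, then $k$ is even, and we let $u'=(1,0,0)$. In both cases, $u=(k-1,u')$ belongs to $\Lambda\cap C$ and is adjacent to $y$.
\end{proof}

\begin{lem}\label{lem:triangle}
The graph $Y$ satisfies the triangle condition.
\end{lem}

\begin{proof}
Let $d(x,y)=d(x,z)=n$ and $d(y,z)=1$, and let $q$ be the midpoint of $[y,z]$. By \eqref{eq:convex}, we have $d(x,q)\leq n$. Choose an apartment with coordinates such that $x=0$ and $q\in C$, and set $k=\lceil q_1\rceil\leq n$. Any two apartments containing $q$ are isomorphic by a map fixing $q$. So, in the chosen apartment too, $q$ is the midpoint of two adjacent points of $\Lambda$. Hence two coordinates of $q$ are in $\Z$ and two are in $\frac12+\Z$.

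\mk

We round each non-integer coordinate of $q'$ up or down, so as to get $u'\in\Z^3$ with $|u'|_1\equiv k-1 \pmod 2$.
\begin{itemize}
\item If $q_1=k-\frac12$, there is one way to do this, and $|u'|_1\leq|q'|_1+\frac12\leq k$.
\item If $q_1=k$, there are two ways to do this, and the average of the two values of $|u'|_1$ is $|q'|_1\leq k$. We choose one with $|u'|_1\leq k$.
\end{itemize}
By parity, $|u'|_1\leq k-1$. So $u=(k-1,u')$ is a special vertex with $d(x,u)=k-1\leq n-1$. Moreover $|u-q|_\infty\leq1$ and $|u-q|_1\leq2$, so $d(u,q)\leq1$. The integers $d(u,y)$ and $d(u,z)$ are thus at most $\frac32$. We conclude that $d(u,y)=d(u,z)=1$ and $d(x,u)=n-1$.
\end{proof}

\begin{lem}\label{lem:quadrangle}
The graph $Y$ satisfies the quadrangle condition.
\end{lem}

\begin{proof}
Let $d(x,y)=d(x,z)=n$ and $d(y,z)=2$, and let $t$ be a common neighbor of $y$ and $z$ with $d(x,t)=n+1$. Let $q$ be the midpoint of $[y,z]$. By \eqref{eq:convex} we have $d(x,q)\leq n$, so $|tq|\geq d(t,q)\geq1$. We also have $|yz|\geq d(y,z)=2$. On the other hand, the CAT(0) inequality gives
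$$|tq|^2\leq\tfrac12|ty|^2+\tfrac12|tz|^2-\tfrac14|yz|^2=2-\tfrac14|yz|^2.$$
Hence $|yz|=2$, $d(t,q)=1$ and $d(x,q)=n$.

\mk

The vectors of Euclidean length $2$ in $\Lambda$ are those of $2\Psi$. So $q\in\Lambda+\Psi$ in every apartment containing $q$. In such an apartment, the special vertices at Euclidean distance $1$ from $q$ are the points $q\pm f_i$, for some orthonormal basis $f_1,\dots,f_4$ contained in $\Psi$. Every root takes values in $[-1,1]$ on $\Psi$, so the segment from $q$ to such a vertex crosses no wall, and lies in a chamber.

\mk

Consider an apartment containing $x$ and $[q,y]$, with coordinates such that $x=0$ and $q\in C$. Since $q\in\Lambda+\Psi$ and $q_1=n$, the coordinates of $q$ are integers with odd sum. So $|q'|_1\leq n-1$, and the basis above is the standard one. The special vertices $u_y=q-e_1$ and $q+e_1$ are at distances $n-1$ and $n+1$ from $x$. Therefore $y=q\pm e_j$ with $j\neq1$, and $y$ is adjacent to $u_y$. As $|q'|<q_1$, we have $\angle_q(x,u_y)<\frac\pi4$.

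In the same way, we find a special vertex $u_z$ adjacent to $z$, with $|qu_z|=1$ and $\angle_q(x,u_z)<\frac\pi4$. The segments $[q,u_y]$ and $[q,u_z]$ lie in a common apartment, and they form an angle smaller than $\frac\pi2$. Hence $u_y=u_z$, and this is the required vertex.
\end{proof}

\begin{rmk}
In type $\widetilde F_4$, each chamber has exactly one special vertex. Join two distinct chambers when their special vertices are equal or adjacent in $Y$. This amounts to replacing each vertex of $Y$ by a clique, which preserves the triangle and quadrangle conditions. So the chamber graph of $X$ becomes weakly modular after equivariantly adding edges of bounded length.
\end{rmk}

\section{A space with a flat of type $E_n$ is not weakly modular}\label{sec:flat}

Let $\Phi\subset V$ be a root system of type $E_n$, with $n\in\{6,7,8\}$ and $(\alpha,\alpha)=2$ for $\alpha\in\Phi$, and let $W_0$ be its Weyl group. Let $\|\cdot\|$ be a $W_0$-invariant norm on $V$, and let $R\supset V$ be a set with a vector distance $\sigma$.

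Let $(M,d)$ be a geodesic metric space. Assume that $M$ has a closed subset $P$, identified with the product of $R$ and of a set $Z$ with a base point $o$, such that the following hold.
\begin{enumerate}
\item[(M1)] The first projection $P\to R$ extends to a continuous map $\pi:M\to R$ which is locally constant on $M\setminus P$.
\item[(M2)] The distance $d((\rho,\zeta),(\rho',\zeta'))$ depends only on $\sigma(\rho,\rho')$, $\zeta$ and $\zeta'$.
\item[(M3)] For $u,v\in V$ and $\zeta\in Z$, we have $d((u,\zeta),(v,\zeta))\geq\|u-v\|$, with equality if $\zeta=o$.
\end{enumerate}

\begin{thm}\label{thm:flat}
The space $M$ does not have Property (WM).
\end{thm}

The case $M=P=R=V$ is enough to disprove the conjecture, and the reader may wish to keep it in mind. In that case Lemmas~\ref{lem:lipschitz} and~\ref{lem:interval} are obvious. Lemmas~\ref{lem:slopes} and~\ref{lem:norms} reduce the theorem to five norms, which we exclude at the end of the section.

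We identify $V$ with $V\times\{o\}\subset M$. By (M1), the map $\pi$ is constant along any path up to and including its first point in $P$. Let $\psi=\tau\circ\pi:M\to V$, where $\tau$ is given by (V3), and consider the $W_0$-invariant norm
$$N(v)=\tfrac12\max_{w,w'\in W_0}\|wv-w'v\|.$$

\begin{lem}\label{lem:lipschitz}
For all $m,m'\in M$, we have $N(\psi m'-\psi m)\leq d(m,m')$.
\end{lem}

\begin{proof}
Consider a geodesic from $m$ to $m'$. If it avoids $P$, then $\psi m=\psi m'$. Otherwise, we may replace $m$ and $m'$ by its first and last points in $P$. So let $m=(\rho,\zeta)$, $m'=(\rho',\zeta')$ and $\lambda=\sigma(\rho,\rho')$. By (M2), all the points $(w\lambda,\zeta')$, for $w\in W_0$, are at distance $d(m,m')$ from $(0,\zeta)$. By (M3), it follows that $N(\lambda)\leq d(m,m')$. Finally, $\psi m'-\psi m$ is in the convex hull of $W_0\lambda$ by (V3).
\end{proof}

Fix a dominant extreme point $p$ of the unit ball of $\|\cdot\|$.

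\begin{lem}\label{lem:interval}
Let $m\in I(0,p)\subset M$. Then $\pi m\in V$, and the function $h_m(u)=d(m,\pi m-u)$ on $V$ is $W_0$-invariant.
\end{lem}

\begin{proof}
Let $m_1=(\rho,\zeta)$ be the first point in $P$ of a geodesic from $m$ to $0$. Then $\rho=\pi m$ and $m_1\in I(0,p)$. Let $a=\sigma(0,\rho)$ and $b=\sigma(\rho,p)$. By (M2), the point $(a,\zeta)$ is at distance $d(0,m_1)$ from $0$ and at distance $d(m_1,p)$ from $a+b$. So $\|a+b\|\leq1$. By (V2), we have $p\preccurlyeq a+b$. As $p$ is extreme and dominant, this forces $p=a+b$.

Applying (V2) again, we get $\sigma(-b,\rho)\preccurlyeq b+a=p$ and $\sigma(\rho,p+a)\preccurlyeq b+a=p$. The points $-b$ and $p+a$ are at distance $2|p|$ in the CAT(0) space $R$, so $\rho$ is their midpoint. Thus $\rho=a\in V$.

\mk

The first point in $P$ of any geodesic starting at $m$ projects to $\rho$. Hence
$$h_m(u)=\inf_{\zeta'\in Z}\Big(d\big(m,(\rho,\zeta')\big)+d\big((\rho,\zeta'),(\rho-u,o)\big)\Big),$$
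and this is $W_0$-invariant by (M2).
\end{proof}

Let $U$ be the set of vectors $v$ with $\|v\|=1$ at which the norm is differentiable. Let $\phi_v\in V$ be the gradient of the norm at $v\in U$, and let $D=\{\phi_v\mid v\in U\}$. The set $D$ is invariant under $W_0$ and under $-1$. Since $U$ is dense in the unit sphere, we have
\begin{equation}\label{eq:dual}
\|u\|=\sup_{\phi\in D}(\phi,u)\quad\text{for all }u\in V.
\end{equation}

\begin{lem}\label{lem:slopes}
Assume that $M$ has Property (WM). There is a nonzero vector $p_0\in V$ such that, for each $\phi\in D$, the set $\{(w\phi,p_0)\mid w\in W_0\}$ is contained in a translate of $\{-1,0,1\}$.
\end{lem}

\begin{proof}
For $v\in U$, consider the Busemann function $b_v(m)=\lim_{t\to\infty}(d(m,-tv)-t)$ on $M$. It is $1$-Lipschitz, and the limit is non-increasing.

We first compute $b_v(m)$ for $m\in I(0,p)$. The function $H(u)=\lim_{t\to\infty}(h_m(u+tv)-t)$ is $1$-Lipschitz on $(V,\|\cdot\|)$, and satisfies $H(u+sv)=H(u)+s$. So, for $u,u'\in V$,
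$$H(u')-H(u)\leq\lim_{s\to\infty}\big(\|u'-u+sv\|-s\big)=(\phi_v,u'-u).$$
Exchanging $u$ and $u'$, we see that equality holds. Since $b_v(m)=H(\pi m)$, we obtain
\begin{equation}\label{eq:busemann}
b_v(m)=(\phi_v,\pi m)+\lim_{t\to\infty}\big(h_m(tv)-t\big).
\end{equation}
By Lemma~\ref{lem:interval}, the last term does not change when $v$ is replaced by $wv$, for $w\in W_0$.

\mk

Say that a pair $(m,m')$ of distinct points is \emph{aligned} if $d(0,m)+d(m,m')+d(m',p)=1$, and define its \emph{velocity} as
$$\kappa(m,m')=\frac1{d(m,m')}\Big(\pi m'-\pi m,\ \big(b_v(m')-b_v(m)\big)_{v\in U}\Big)\in V\times\R^U.$$
Let $K$ be the closed convex hull of all velocities, for the product topology. By Lemma~\ref{lem:lipschitz}, it is contained in $\{N\leq1\}\times[-1,1]^U$, so it is compact. The first coordinate of $\kappa(0,p)$ is nonzero. By the Krein--Milman theorem, $K$ has an extreme point $\kappa=(p_0,(\beta_v)_{v\in U})$ with $p_0\neq0$. By \eqref{eq:busemann}, we have
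$$\beta_{wv}-(w\phi_v,p_0)=\beta_v-(\phi_v,p_0)\quad\text{for all }v\in U,\ w\in W_0.$$
So it is enough to prove that $\beta_v\in\{-1,0,1\}$ for every $v\in U$.

\mk

Fix $v$, and consider an aligned pair $(m,m')$ whose velocity has $v$-coordinate $\theta\in(0,1)$. Define $\theta_t$ by $d(m',-tv)-d(m,-tv)=\theta_t\,d(m,m')$. Then $\theta_t\to\theta$, and we take $t$ large enough that $\theta_t\in(0,1)$. Apply Definition~\ref{def:wm_space}(a) to $(x_1,x_2,x_3)=(-tv,m,m')$. We have $r_3\geq r_3-r_2=\theta_t\,d(m,m')$. So a geodesic from $m'$ to $x'_3$ contains a point
$$m_t\in I(m',m)\cap I(m',-tv)\quad\text{with}\quad d(m_t,m')=\theta_t\,d(m,m').$$
The pairs $(m,m_t)$ and $(m_t,m')$ are aligned, and
$$\kappa(m,m')=(1-\theta_t)\,\kappa(m,m_t)+\theta_t\,\kappa(m_t,m').$$
Moreover, $b_v(m_t)\leq d(m_t,-tv)-t=b_v(m')-d(m_t,m')+o(1)$. Hence the $v$-coordinate of $\kappa(m_t,m')$ tends to $1$. By compactness, we can write $\kappa(m,m')=(1-\theta)\kappa_0+\theta\kappa_1$, where $\kappa_0,\kappa_1\in K$ and the $v$-coordinate of $\kappa_1$ is $1$.

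By Milman's converse to the Krein--Milman theorem, $\kappa$ is in the closure of the set of velocities. If $0<\beta_v<1$, then by compactness $\kappa$ has a decomposition of the same form, with $\theta=\beta_v$. This contradicts the fact that $\kappa$ is extreme. The case $-1<\beta_v<0$ is excluded in the same way, with the roles of $m$ and $m'$ exchanged.
\end{proof}

Let $\Omega$ denote the union of the $W_0$-orbits of the minuscule weights. It consists of two opposite orbits of $27$ vectors if $n=6$, and of one orbit of $56$ vectors if $n=7$.

\begin{lem}\label{lem:norms}
Assume that $M$ has Property (WM). Then $n\neq8$. Up to rescaling $d$ and $\|\cdot\|$, we have $D=\Omega$, or $D=\Phi$, or $n=6$ and $D=\Phi\cup\Omega$.
\end{lem}

\begin{proof}
Let $\phi\in D$ and $\alpha,\beta\in\Phi$. Choose $w\in W_0$ with $w\alpha=\beta$, and let $s_\alpha$ be the reflection in $\alpha$. By Lemma~\ref{lem:slopes},
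$$(\phi,\alpha)(\beta,p_0)=(w\phi,p_0)-(ws_\alpha\phi,p_0)\in\Z.$$
Since some $(\phi,\alpha)$ is nonzero, the numbers $(\beta,p_0)$, for $\beta\in\Phi$, generate a group $a\Z$ with $a>0$. We multiply the metric and the norm by $a$, which multiplies $D$ by $a$, and we divide $p_0$ by $a$. Now $p_0$ and all the elements of $D$ are nonzero elements of the weight lattice.

We may assume that $p_0$ is dominant. Let $\phi\in D$ be dominant, and let $w_0$ be the longest element of $W_0$. By Lemma~\ref{lem:slopes}, we have $(\phi,p_0-w_0p_0)\leq2$. Number the fundamental weights $\omega_i$ as in \cite[Planches V--VII]{Bou68}. The products $(\omega_i,\omega_j)$ are the entries of the inverse Cartan matrix. One reads in these tables that $(\omega_i,\omega_j-w_0\omega_j)\geq2$ for all $i,j$, with equality exactly in the following cases:
\begin{itemize}
\item $n=6$, $i,j\in\{1,2,6\}$ and $(i,j)\neq(2,2)$;
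\item $n=7$ and $\{i,j\}=\{1,7\}$.
\end{itemize}
Hence $(\phi,p_0)$ is one of these pairs $(\omega_i,\omega_j)$. If $n=6$, then $\omega_2$ is a root and $\omega_1,\omega_6$ are minuscule. If $n=7$, then $\omega_1$ is a root, $\omega_7$ is minuscule, and $\phi$ is determined by $p_0$. The lemma follows, since $D$ is invariant under $W_0$ and $-1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:flat}]
Assume that $M$ has Property (WM), and rescale as in Lemma~\ref{lem:norms}. Call a vector \emph{admissible} if it is of the form $\chi=\frac12(\phi-\phi')$, where $\phi,\phi'\in D$ lie in the same $W_0$-orbit. Then $(\chi,\cdot)\leq N$, so the function $(\chi,\psi(\cdot))$ is $1$-Lipschitz on $M$ by Lemma~\ref{lem:lipschitz}. Consequently, for $y\in V$,
\begin{equation}\label{eq:tight}
\text{if }(\chi,y)=\|y\|\text{ and }m\in I(0,y),\text{ then }(\chi,\psi m)=d(0,m).
\end{equation}

We will work in the span $V_6$ of a subsystem $\Phi_6\subset\Phi$ of type $E_6$. It has an orthogonal basis $e_1,\dots,e_5,\omega$, with $|e_i|^2=1$ and $|\omega|^2=\frac43$, in which the roots and the minuscule weights of $E_6$ are
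\begin{align*}
\Phi_6&=\{\pm e_i\pm e_j\mid i\neq j\}\cup\{\pm(\tfrac34\omega+\epsilon)\},\\
\Omega_6&=\pm\big(\{\omega\}\cup\{-\tfrac12\omega\pm e_i\}\cup\{\tfrac14\omega-\epsilon\}\big).
\end{align*}
Here $\epsilon$ ranges over the vectors $\frac12(\pm e_1\pm\dots\pm e_5)$ with an even number of minus signs, and the $27$ vectors in parentheses form one orbit. If $n=7$, the orthogonal projection to $V_6$ maps $\Phi$ onto $\Phi_6\cup\Omega_6$ and $\Omega$ onto $\Omega_6\cup\{0\}$. Moreover, $\Omega$ then contains a translate of this orbit of $27$ vectors.

\mk

\emph{First case: $D=\Omega$.} On the span of $e_1,\dots,e_5$, formula \eqref{eq:dual} gives $\|u\|=\max(|u|_\infty,\frac12|u|_1)$. Consider
$$y=(2,1,1,0,0),\qquad z=(2,0,0,1,1),\qquad t=(2,1,1,1,1).$$
The points $0,y,z$ are pairwise at distance $2$. So, applying Definition~\ref{def:wm_space} to $(x_1,x_2,x_3)=(0,y,z)$, we find that $r_1=r_2=r_3$. Since $d(0,t)=3$ and $d(y,t)=d(t,z)=1$, condition (b) shows that $r_1>0$.

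The vector $e_1$ is admissible, and so is any vector $\frac12(\pm e_i\pm e_j\pm e_k\pm e_l)$ with distinct indices. Let $u=\psi x'_1$ and $u_i=(e_i,u)$. We apply \eqref{eq:tight} with $m=x'_1$.
\begin{itemize}
\item The vectors $\frac12(e_1+e_4+e_5\pm e_2)$ and $\frac12(e_1+e_4+e_5\pm e_3)$ take the value $2$ on $z$. So they all take the value $r_1$ on $u$, and $u_2=u_3=0$.
\item The vectors $e_1$ and $\frac12(e_1+e_2+e_3\pm e_4)$ take the value $2$ on $y$. So $u_1=r_1$ and $u_1+u_2+u_3=2r_1$.
\end{itemize}
Hence $r_1=0$, which is a contradiction.

\mk

\emph{Second case: $\Phi\subset D$.} Every root is admissible. On $V_6$, the norm is at least the maximum of the elements of $\Phi_6$, seen as linear forms, and at most the maximum of the elements of $\Phi_6\cup\Omega_6$. Let $v=e_1+e_2+e_3$, and consider
$$y=v+\tfrac12\omega,\qquad z=v-\tfrac12\omega.$$
On each of these two vectors, the maximum over $\Phi_6$ is $2$ and the maximum over $\Omega_6$ is $\frac53$. So $\|y\|=\|z\|=2$, whereas $\|y-z\|=\|\omega\|\leq\frac43$. Applying Definition~\ref{def:wm_space} to $(0,y,z)$, we get $2=r_1+s+r_2\leq r_1+\frac43$, so $r_1>0$.

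The three roots $e_1+e_2$, $e_1+e_3$, $e_2+e_3$ take the value $2$ on $y$, and their sum is $2v$. Each of the four roots
$$\tfrac34\omega+\tfrac12v\pm\tfrac12(e_4+e_5),\qquad -\tfrac34\omega+\tfrac12v\pm\tfrac12(e_4-e_5)$$
takes the value $2$ on $y$ or on $z$, and their sum is also $2v$. By \eqref{eq:tight}, we obtain $3r_1=(2v,\psi x'_1)=4r_1$, which is a contradiction.
\end{proof}

\section{A building with a residue of type $\widetilde E_n$ has no weakly modular model}

Let $X$ be a building of type $(W,S)$, and assume that some $J\subset S$ is of type $\widetilde E_6$, $\widetilde E_7$ or $\widetilde E_8$. Let $G$ be a group acting on $X$ by type-preserving automorphisms.

\begin{thm}\label{thm:no_model}
Assume that one of the following holds:
\begin{enumerate}
\item $G$ acts Weyl-transitively on $X$;
\item $X=X_1\times X_2$ with $X_1$ of type $J$, and $G$ acts Weyl-transitively on $X_1$ and trivially on $X_2$.
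\end{enumerate}
Then the action of $G$ on $X$ has no weakly modular model.
\end{thm}

This theorem follows from Lemma~\ref{lem:cone_wm} and Theorem~\ref{thm:flat}, together with Lemma~\ref{lem:cone} below, which shows that an asymptotic cone of a model would satisfy the assumptions of Section~\ref{sec:flat}.

Fix a residue $\mathcal R$ of type $J$, with projection $\pi:\Ch(X)\to\mathcal R$. The residue $\mathcal P$ of type $J\cup J^\perp$ containing $\mathcal R$ is a product of buildings $\mathcal R\times\mathcal Z$. Here $\mathcal R$ is identified with $\mathcal R\times\{o\}$ for some $o\in\mathcal Z$, and $\pi$ restricts to the first projection on $\mathcal P$. We write $W_J=Q\rtimes W_0$, where $Q\subset V$ is the lattice spanned by the root system $\Phi$ of type $E_n$.

The first lemma says that $\pi$ is strongly contracting far from $\mathcal P$. Related statements on walls and projections in Coxeter groups may be found in \cite{Cap06} and \cite{CCT26}.

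\begin{lem}\label{lem:projection}
For every $L$ there exists $L'$ with the following property. If $c,c'$ are chambers with $\ell(c,c')\leq L$ and $\ell(\pi c,\pi c')>|\Phi|$, then $\ell(c,\mathcal P)\leq L'$.
\end{lem}

\begin{proof}
Let $a=\delta(\pi c,\pi c')$, $g=\delta(\pi c,c)$ and $g'=\delta(\pi c,c')=a\,\delta(\pi c',c')$. We view them as chambers of the Coxeter complex of $W$. The map $\delta(\pi c,\cdot)$ does not increase gallery distances, so $g$ and $g'$ are at distance at most $L$. Their projections to the residue $W_J$ are $1$ and $a$. The wall of a reflection of $W_J$ does not separate a chamber from its projection to $W_J$. So every wall separating $1$ from $a$ also separates $g$ from $g'$.

There are more than $|\Phi|$ such walls, so two of them are parallel in $V$. The corresponding reflections $t,t'$ generate an infinite group. Since the proper parabolic subgroups of $W_J$ are finite, $W_J$ is the smallest parabolic subgroup of $W$ containing $t$ and $t'$. Hence $g^{-1}W_Jg$ is determined by the reflections $g^{-1}tg$ and $g^{-1}t'g$, which have length at most $2L$.

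So there are only finitely many possibilities for $g^{-1}W_Jg$, and therefore for the coset of $g$ modulo the normalizer of $W_J$. Thus $g=g_1g_2$, where $g_1\in W_{J\cup J^\perp}$ and the length of $g_2$ is bounded by some $L'$ depending only on $L$. In an apartment containing $\pi c$ and $c$, the chamber at Weyl distance $g_1$ from $\pi c$ belongs to $\mathcal P$, and is at distance at most $L'$ from $c$.
\end{proof}

Assume from now on that $f:\Ch(X)\to\Gamma$ is a weakly modular model, and set
$$d(c,c')=\sup_{g\in G}d_\Gamma\big(f(gc),f(gc')\big).$$
This is a $G$-invariant pseudometric on $\Ch(X)$. It differs from $d_\Gamma(f(c),f(c'))$ by a bounded amount, so it is quasi-isometric to $\ell$. Under either assumption of Theorem~\ref{thm:no_model}, we have the following property on $\mathcal P$:
\begin{equation}\label{eq:invariance}
d\big((a,\zeta),(a',\zeta')\big)\text{ depends only on }\delta(a,a'),\ \zeta\text{ and }\zeta'.
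\end{equation}

Identify an apartment of $\mathcal R$ with $V$, and its set of chambers with $W_J$, so that $0$ is a vertex of the chamber $1$. In particular, elements of $Q$ are seen as chambers. For $\lambda\in Q$ and $\zeta\in\mathcal Z$, let $|\lambda|_\zeta=d((0,\zeta),(\lambda,\zeta))$. The next lemma is the usual construction of the stable norm, compare \cite{Hod20}.

\begin{lem}\label{lem:stable}
There is a $W_0$-invariant norm $\|\cdot\|$ on $V$ such that, for all $\lambda\in Q$ and $\zeta\in\mathcal Z$,
$$\|\lambda\|=\lim_{k\to\infty}\tfrac1k|k\lambda|_\zeta\leq|\lambda|_\zeta.$$
\end{lem}

\begin{proof}
By \eqref{eq:invariance}, the restriction of $d$ to $W_J\times\{\zeta\}$ is left-invariant. So $|\cdot|_\zeta$ is symmetric and subadditive, the limit exists, and it is at most $|\lambda|_\zeta$. Changing $\zeta$, or conjugating $\lambda$ by an element of $W_0$, changes $|k\lambda|_\zeta$ by an amount bounded independently of $k$. So the limit does not depend on $\zeta$, and it is a homogeneous, subadditive and $W_0$-invariant function on $Q$. As $d$ is quasi-isometric to $\ell$, it lies between two positive multiples of the Euclidean norm. Hence it extends to a norm on $V$.
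\end{proof}

Fix a nonprincipal ultrafilter on the positive integers. Let $M$ be the asymptotic cone of $\Gamma$ with a constant base point, the $k$-th metric being divided by $k$. It is a geodesic space.

\begin{lem}\label{lem:cone}
The space $M$ satisfies the assumptions of Section~\ref{sec:flat}, for the norm of Lemma~\ref{lem:stable}.
\end{lem}

\begin{proof}
The map $f$ identifies $M$ isometrically with the cone of $(\Ch(X),d)$. The gallery distance induces a bi-Lipschitz equivalent metric on $M$, which we also denote by $\ell$.

Sending each chamber $a\in\mathcal R$ to its vertex $\bar a$ of the same type as $0$ is a quasi-isometry from $\mathcal R$ to its Euclidean realization. So the cone $R$ of $\mathcal R$ contains $V$ and has a vector distance $\sigma$, by Section~\ref{subsec:vector}. Let $Z$ be the cone of $\mathcal Z$, with base point $o$. The gallery distance on $\mathcal P$ is the sum of those of $\mathcal R$ and $\mathcal Z$. So the points of $M$ represented by sequences in $\mathcal P$ form a closed subset $P=R\times Z$.

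\mk

(M1) The projection $\pi$ induces a Lipschitz map $\pi:M\to R$ extending the first projection of $P$. Let $m=(c_k)$ and $m'=(c'_k)$ be points of $M$ with $\ell(m,m')<\ell(m,P)$. The distance from $\mathcal P$ to a minimal gallery between $c_k$ and $c'_k$ tends to infinity along the ultrafilter. Fix $L\geq 1$, and cut these galleries into pieces of length at most $L$. By Lemma~\ref{lem:projection}, for almost all $k$ we have
$$\ell(\pi c_k,\pi c'_k)\leq|\Phi|\left(\frac{\ell(c_k,c'_k)}L+1\right).$$
Hence $\ell(\pi m,\pi m')\leq|\Phi|\,\ell(m,m')/L$ for every integer $L\geq1$, and $\pi m=\pi m'$.

\mk

(M2) Let $(\rho,\zeta)$ and $(\rho',\zeta')$ be represented by $(a_k,\zeta_k)$ and $(a'_k,\zeta'_k)$. Let $\lambda_k\in Q$ be the vector distance from $\bar a_k$ to $\bar a'_k$. Then $\delta(a_k,a'_k)=w_k\lambda_kw'_k$ in $W_J$, for some $w_k,w'_k\in W_0$. By \eqref{eq:invariance},
$$d\big((a_k,\zeta_k),(a'_k,\zeta'_k)\big)=d\big((w_k^{-1},\zeta_k),(\lambda_kw'_k,\zeta'_k)\big).$$
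As $W_0$ is finite, we get $d((\rho,\zeta),(\rho',\zeta'))=d((0,\zeta),(\sigma(\rho,\rho'),\zeta'))$ in the limit.

\mk

(M3) The inequality follows from \eqref{eq:invariance} and from the inequality in Lemma~\ref{lem:stable}. For $\lambda\in Q$ and $j\geq1$, the point $\lambda/j$ of $V\times\{o\}$ is represented by the sequence $\lfloor k/j\rfloor\lambda$, so its distance to $0$ is $\|\lambda\|/j$. By density and by (M2), equality holds on all of $V\times\{o\}$.
\end{proof}

\section{Applications}

\subsection{Euclidean buildings}

\begin{thm}\label{thm:classification}
Let $X$ be a Euclidean building.
\begin{enumerate}
\item If $X$ has no factor of type $\widetilde E_6$, $\widetilde E_7$ or $\widetilde E_8$, then the action of $\Aut(X)$ on $X$ has a weakly modular model.
\item If $X$ has a thick or thin factor of one of these types, then this action has no weakly modular model. In particular, $X$ has no weakly modular equivariant thickening.
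\end{enumerate}
\end{thm}

\begin{proof}
In the first case, each irreducible factor has a model for its full automorphism group. This is \cite[Theorems~5.1 and~5.5]{HH22} for the types $\widetilde A_n$, $\widetilde B_n$, $\widetilde C_n$, $\widetilde G_2$ and $\widetilde D_n$ with $n\geq5$, and Theorem~\ref{thm:F4} for the types $\widetilde D_4$ and $\widetilde F_4$. Choose the same model for isomorphic factors. The group $\Aut(X)$ is a product of wreath products of the automorphism groups of the factors, so it acts on the Cartesian product of the models. This product is weakly modular \cite[Proposition~2.18]{CCHO20}, and it is a model for $X$.

In the second case, write $X=X_1\times X_2$, where $X_1$ is the given factor. If $X_1$ is thin, its Coxeter group acts Weyl-transitively on it. If $X_1$ is thick, we use Tits's classification \cite{Tit86,Wei09}: a thick irreducible Euclidean building of dimension at least $3$ is a Bruhat--Tits building, and its type-preserving automorphism group is strongly transitive, hence Weyl-transitive. In both cases, Theorem~\ref{thm:no_model} applies to a subgroup of $\Aut(X)$.
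\end{proof}

\begin{rmk}
The type $\widetilde D_4$ is listed in \cite[Theorem~5.5]{HH22}, where it is handled by a Helly thickening. We treated it again because such a thickening cannot in general be invariant under triality. Indeed, the full automorphism group of the Coxeter complex of type $\widetilde D_4$ has point group $W(F_4)$, of order $1152$, while the $4$-cube has $384$ symmetries. So this group is not Helly, by \cite{Hod20}. When triality is allowed, the first question of the introduction thus concerns $\widetilde D_4$ as well.
\end{rmk}

\subsection{Coxeter groups and lattices}

\begin{cor}\label{cor:coxeter}
Let $W$ be a finitely generated Coxeter group with a parabolic subgroup of type $\widetilde E_6$, $\widetilde E_7$ or $\widetilde E_8$. Then $W$ has no metrically proper and cobounded action on a weakly modular graph. An affine Coxeter group without such a parabolic subgroup is weakly modular.
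\end{cor}

\begin{proof}
By the Milnor--\v{S}varc lemma, an orbit map of such an action would give a weakly modular model for the action of $W$ on its Coxeter complex. This contradicts Theorem~\ref{thm:no_model}.

For the second statement, taking Cartesian products reduces us to irreducible groups. The type $\widetilde A_n$ is treated in \cite{Mun19}. The groups of type $\widetilde B_n$, $\widetilde C_n$ and $\widetilde D_n$ act geometrically on a cubical grid, and the group of type $\widetilde G_2$ acts geometrically on the triangular grid. The type $\widetilde F_4$ is the thin case of Theorem~\ref{thm:F4}.
\end{proof}

The Coxeter group of type $\widetilde E_6$ contains the weakly modular group $\Z^6$ with finite index. So weak modularity of groups does not pass to finite extensions, even among CAT(0) groups.

\begin{cor}\label{cor:lattices}
Any group acting geometrically by automorphisms on a locally finite building $X$ of type $\widetilde F_4$ or $\widetilde D_4$ is weakly modular. This applies notably to uniform lattices in $F_4(\mathbb K)$, for any non-Archimedean local field $\mathbb K$.
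\end{cor}

\begin{proof}
The graph $Y$ of Theorem~\ref{thm:F4} is locally finite. Its vertices are vertices of $X$, so they have finite stabilizers and fall into finitely many orbits.
\end{proof}

\end{document}
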